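\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\taumix}{\tau_{\mathrm{mix}}}
\newcommand{\taurel}{\tau_{\mathrm{rel}}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\title{Glauber dynamics on graphs of bounded treewidth:\\ sharp thresholds for the number of colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Glauber dynamics samples proper $k$-colourings of a graph by changing the colour of one random vertex at a time. Heinrich proved that it mixes in polynomial time on graphs of bounded treewidth and maximum degree $\Delta$ when $k\ge\Delta+2$, and asked whether a number of colours of order $\Delta/\log\Delta$ is enough. We answer this question and study the leading constant. For fixed $t$ and $\varepsilon>0$, and $k\ge 12(t+1)$, we prove the following.
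\begin{itemize}
\item On graphs of treewidth $t$, the mixing time is polynomial, with an exponent independent of $\Delta$, when $k\ge(1-\frac1t+\varepsilon)\Delta/\ln\Delta$. If a minor $K_{d+1,m}$ is also excluded, the constant $1-\frac1t$ can be replaced by $1-\frac1d$.
\item The constant $1-\frac1d$ is optimal for every $d\geq 2$: below it, the worst mixing time is $n^{\Theta(\Delta/k)}$.
\end{itemize}
In particular, the threshold is $\frac12\Delta/\ln\Delta$ for treewidth $2$ and $\frac23\Delta/\ln\Delta$ for treewidth $3$. For treewidth $t$ in general, the constant lies between $1-\frac2{t+2}$ and $1-\frac1t$.
\end{abstract}

\section{Introduction}

Let $G$ be a graph with $n$ vertices and maximum degree at most $\Delta$. One step of the Glauber dynamics on the proper $k$-colourings of $G$ picks a vertex and a colour uniformly at random, and gives this colour to the vertex unless one of its neighbours already has it. An ergodic chain of this kind converges to the uniform distribution, and it is an efficient sampler when its mixing time is polynomial in $n$. On general graphs, $\Delta+2$ colours are needed just for ergodicity. Graphs of bounded treewidth do not have this obstacle, and we ask how few colours they require.

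\paragraph{Known results}
Heinrich~\cite{Hei20} proved that the mixing time on graphs of treewidth $t$ is $n^{O(t^3)}$ when $k\ge\Delta+2$, and more generally for lists of size $\deg(v)+2$. This improved on~\cite{BKMP05,Var18}. Other proofs, with exponents depending on $\Delta$, were given by Eppstein and Frishberg~\cite{EF21} and by Chen~\cite{Che24}. Very recently, Mizgerd~\cite{Miz26} proved polynomial mixing for $k\geq\Delta+2$ on all graphs, and he reports an independent proof by Shi and Shao. For ordinary colourings, what remains is therefore the range $k\le\Delta+1$.

In this range, Lucier, Molloy and Peres~\cite{LMP09,LM11} showed that the mixing time on trees is $n^{O(1+\Delta/(k\log\Delta))}$ for $k\ge4$, and that this is tight (see also~\cite{GJK10}). Thus $c\Delta/\ln\Delta$ colours give polynomial mixing on trees for every $c>0$, although the exponent on complete trees changes its behaviour at $c=1$~\cite{TVVY12}. Hayes, Vera and Vigoda~\cite{HVV15} proved polynomial mixing on planar graphs of large degree for $k>100\Delta/\log\Delta$. They also treated graphs of small spectral radius; for bounded treewidth this requires $(8+o(1))\Delta/\ln\Delta$ colours and $\Delta$ larger than a power of $\log n$. Heinrich~\cite{Hei20} asked whether a number of colours of order $t\Delta/\log\Delta$ suffices for treewidth $t$.

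\paragraph{Our contribution}
The answer is positive, even without the factor $t$. Let $c_t$ be the infimum of the numbers $c>0$ for which the mixing time is $n^{O_{t,c}(1)}$ on all graphs of treewidth at most $t$ whenever $k\ge\max(12(t+1),\,c\Delta/\ln\Delta)$. We prove that
\begin{equation}\label{eq:ct}
c_2=\frac12,\qquad c_3=\frac23,\qquad 1-\frac2{t+2}\le c_t\le1-\frac1t\quad\text{for all }t\ge2.
\end{equation}
We do not determine $c_t$ exactly for $t\ge4$.

These bounds come from a finer pair of results which do match. On graphs of bounded treewidth with no $K_{d+1,m}$ minor, $(1-\frac1d+\varepsilon)\Delta/\ln\Delta$ colours give polynomial mixing (Theorem~\ref{thm:main}). For every $d\ge2$, with $(1-\frac1d-\varepsilon)\Delta/\ln\Delta$ colours, there are such graphs with mixing time $n^{\Omega(\Delta/k)}$ (Theorem~\ref{thm:lower}), and this exponent has the right order (Theorem~\ref{thm:general}). So, unlike on trees, the exponent jumps from a constant to order $\log\Delta$. For planar graphs of bounded treewidth the threshold is exactly $\frac12\Delta/\ln\Delta$, and for outerplanar graphs every positive constant works.

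The constant has a simple explanation. Take $s$ independent vertices of degree $\Delta$, and suppose that each of their neighbours is shared by $d$ of them. Giving them all the same colour loses a factor of about $k^{s}$ in the number of choices. It gains a factor of about $\exp((1-\frac1d)s\Delta/k)$, because the neighbours have more available colours. The two factors balance at the threshold.

Several of our tools are borrowed. The recursive factorisation of the variance along separators follows~\cite{Hei20,Che24}, and the use of overlapping blocks is classical~\cite{Mar99}. As in~\cite{LMP09}, a large cost in the recursion is paid for by a large drop in size. We use an optimal partition of a submodular function~\cite{Nar91}, an object which appears for the Potts model with many states in~\cite{AIPS02}. The lower bound combines a Peierls estimate with the recursive majority test function of~\cite{BKMP05}. The main new ingredient is Lemma~\ref{lem:key}: above the threshold, a bounded set of vertices has a noticeable influence on only a bounded number of other vertices.

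\paragraph{Organisation}
Section~\ref{sec:prelim} contains the notation and the general tools. The upper bounds are proved in Section~\ref{sec:upper}, where we first derive them from two lemmas and then prove these lemmas. The lower bound is proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph Theory}

Throughout, $G=(V,E)$ has maximum degree at most $\Delta$, where $\Delta\ge2$, and the theorems concern graphs with $n\ge2$ vertices. We write $N(X)$ for the set of vertices with a neighbour in $X$. For positive integers $t,d,m$, let $\cG(t,d,m)$ be the class of graphs with treewidth at most $t$ and no $K_{d+1,m}$ minor. It is closed under subgraphs. Since $K_{t+1,t+1}$ has treewidth $t+1$, every graph of treewidth at most $t$ belongs to $\cG(t,t,t+1)$.

\paragraph{Skeletons and pieces}
Fix a tree decomposition of $G$ with bags of size at most $t+1$, whose tree $\mathcal T$ has maximum degree at most $3$. A set of nodes of $\mathcal T$ is a \emph{cut} if every component left by its removal is adjacent to at most two of its nodes. The union $Y$ of the bags of a cut is a \emph{skeleton}. Each remaining component $R$ defines a \emph{piece} $H$, which consists of the vertices outside $Y$ in the bags of $R$. The \emph{boundary} $Z_H$ is the union of the bags of the cut nodes adjacent to $R$. The pieces, some of which may be empty, partition $V\setminus Y$. Moreover $N(H)\subseteq H\cup Z_H$ and $|Z_H|\le2t+2$. The empty cut has the single piece $V$.

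\begin{lemma}\label{lem:split}
Let $H$ be a piece and $U\subseteq V$. By adding at most two nodes to the cut, we can replace $H$ with at most five pieces, each containing at most $|U\cap H|/2$ vertices of $U$, and leave the other pieces unchanged.
\end{lemma}
\begin{proof}
Let $R$ be the component defining $H$. Assign each vertex of $U\cap H$ to a node of $R$ whose bag contains it. Add to the cut a node $z\in R$ such that each component of $R-z$ receives at most half of these vertices. If $R$ is adjacent to two cut nodes $a,a'$, add also the node $z'\in R$ of the path from $a$ to $a'$ which is closest to $z$. Each component of $\mathcal T-z'$ contains at most one of $a,a',z$, so the result is a cut.
\end{proof}

\begin{corollary}\label{cor:skeleton}
For $X,U\subseteq V$ and $L\ge1$, there is a skeleton containing $X$, each of whose pieces contains at most $|U|/L$ vertices of $U$, and which has $O(t(|X|+L)\log(|X|+L+1))$ vertices and pieces.
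\end{corollary}
\begin{proof}
Start from any cut and, in rounds, split every piece with more than $|U|/L$ vertices of $U$. Each round splits at most $L$ pieces, and there are at most $\lceil\log_2L\rceil$ rounds. Apply this procedure to the empty cut with $(X,|X|+1)$ in place of $(U,L)$, and then again with $(U,L)$.
\end{proof}

\paragraph{Pinnings}
A \emph{pinning} of $B\subseteq V$ is any map $\xi:B\to\{0,1,\dots,k\}$. The value $0$ is not a colour, and a vertex with this value is called \emph{blank}. Let $\mu^\xi$ be the uniform distribution on the proper $k$-colourings $\sigma$ of $G-B$ in which no vertex has the colour of a neighbour in $B$. We extend $\sigma$ to $B$ by $\xi$. We always have $k\ge2(|B|+t)$, so such colourings exist.

A colour is \emph{fresh} if $\xi$ does not use it. The distribution $\mu^\xi$ is invariant under permutations of the fresh colours. Hence, for $U\subseteq V\setminus B$, the probability
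\[
h^\xi(U)=\mu^\xi\bigl(c\in\sigma(U)\bigr)
\]
is the same for all fresh colours $c$, and
\begin{equation}\label{eq:fresh}
h^\xi(U)\le 2|U|/k .
\end{equation}
If $Y\supseteq B$ is a skeleton then, given $\sigma_Y$, the colourings of the pieces are independent. The law on a piece $H$ is that of the graph $G[H\cup Z_H]$ with $Z_H$ pinned by $\sigma$.

\subsection{Markov Chains and Glauber Dynamics}

We refer to~\cite{LP17} for the basic theory. The mixing time $\taumix$ is the number of steps needed to reach total variation distance $1/4$ from the uniform distribution $\mu$, starting from the worst colouring. The relaxation time $\taurel$ is the inverse of the absolute spectral gap. They satisfy
\begin{equation}\label{eq:mixrel}
(\taurel-1)\ln2\le\taumix\le\lceil\taurel\ln(4k^n)\rceil .
\end{equation}
We also use the theorem of Jerrum~\cite{Jer95} that $\taumix=O(n\log n)$ if $k$ is at least three times the maximum degree.

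For $W\subseteq V$, let $E_W$ be the conditional expectation under $\mu$ given the colours outside $W$. As a Markov kernel, it resamples $W$. For a function $f$ on the colourings, let $\cV_W=\|f-E_Wf\|^2$, where the norm is that of $L^2(\mu)$. Every inequality between these quantities is meant for all $f$. We have $\cV_V=\Var f$, and $\cV_W$ is increasing in $W$. If $W$ is a disjoint union of sets $W_i$ with no edges between them, then $\cV_W\le\sum_i\cV_{W_i}$ by tensorisation of the variance.

The Dirichlet form of the Glauber dynamics is at least $\frac1{nk}\sum_v\cV_v$, and the chain stays in place with probability at least $1/k$. Consequently, for $A\ge1$,
\begin{equation}\label{eq:AT}
\cV_V\le A\sum_{v\in V}\cV_v\quad\Longrightarrow\quad\taurel\le nkA .
\end{equation}

\subsection{Mixing time upper bounds}

Our variance inequalities come from the following form of Doeblin's argument.

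\begin{lemma}\label{lem:doeblin}
Let $E_1,\dots,E_j$ be conditional expectations on a finite probability space. If any two rows of the kernel $Q=E_1\cdots E_j$ are at total variation distance at most $1-p$, where $p>0$, then
\[
\Var f\le\frac{4j}{p^2}\sum_{i=1}^j\|f-E_if\|^2 .
\]
\end{lemma}
\begin{proof}
Assume that $f$ has mean zero. The kernel $Q^*Q$ is reversible and its rows are mixtures of rows of $Q$. It therefore shrinks $\max g-\min g$ by a factor $1-p$ for every function $g$, so its eigenvalues on functions of mean zero are at most $1-p$. Hence $\|Qf\|\le(1-p/2)\|f\|$. Since $f-Qf=\sum_iE_1\cdots E_{i-1}(f-E_if)$, we obtain $\frac p2\|f\|\le\sum_i\|f-E_if\|$. We conclude by Cauchy--Schwarz.
\end{proof}

\section{Graphs of bounded treewidth}\label{sec:upper}

This section proves our main theorem, together with a bound which holds on both sides of the threshold.

\begin{theorem}\label{thm:main}
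For all $t,d,m\geq1$ and $\varepsilon>0$ there is a constant $C$ such that the following holds. If $G\in\cG(t,d,m)$ and
\[
k\ge\max\left(12(t+1),\ \Bigl(1-\frac1d+\varepsilon\Bigr)\frac{\Delta}{\ln\Delta}\right),
\]
then the Glauber dynamics on the $k$-colourings of $G$ has mixing time at most $n^C$. In particular, this holds with $d=t$ for every graph of treewidth at most $t$.
\end{theorem}

\begin{theorem}\label{thm:general}
If $G$ has treewidth at most $t$ and $k\ge12(t+1)$, then the mixing time is $n^{O(t(\Delta/k+\log k))}$, with an absolute constant in the exponent.
\end{theorem}

We need two lemmas. The first bounds the cost of recolouring a few vertices of a skeleton.

\begin{lemma}\label{lem:scan}
Let $H$ be a piece and $D\subseteq S\subseteq H$, with $k\ge3|S|+6t+4$. Then
\[
\cV_{(H\setminus S)\cup D}\le\bigl(ke^{\Delta/k}\bigr)^{O(|D|)}\Bigl(\cV_{H\setminus S}+\sum_{v\in D}\cV_v\Bigr).
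\]
\end{lemma}

For the second, fix $t,d,m$ and $\beta>0$ with $(1-\frac1d)\beta<1$. Choose $\gamma\in(0,\frac14]$ such that $(1-\frac1d)\beta\le1-4\gamma$, and set
\[
b=4t+4,\qquad K=\Bigl\lceil b+\frac{b\beta+1}{\gamma}\Bigr\rceil,\qquad M=k^{\gamma/20}.
\]
An \emph{instance} is a pair $(G,B)$, where $G\in\cG(t,d,m)$ has maximum degree at most $\beta k\ln k$, and $B\subseteq V$ has at most $b$ vertices. Its \emph{size} is $|V\setminus B|$.

\begin{lemma}\label{lem:key}
Let $k$ be large enough in terms of $t,d,m,\beta$. Every instance has a set $D=D(G,B)$, with $B\subseteq D\subseteq V$ and $|D|\le K$, such that the following holds for all pinnings $\xi,\xi'$ of $B$.
\begin{enumerate}
\item[(a)] If $x\in D$ and $u\notin D$, then $\mu^\xi(\sigma_u=\sigma_x)\le k^{-\gamma}$.
\item[(b)] If $T\subseteq V\setminus D$ and $|T|\le M^9$, then the laws of $\sigma_T$ under $\mu^\xi$ and $\mu^{\xi'}$ are at total variation distance at most $M^{-3}$.
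\item[(c)] If $U\subseteq V\setminus B$ and $|U|\le k$, then $|h^\xi(U)-h^{\xi'}(U)|\le M^{-6}(|U|/k)^{3/4}$.
\end{enumerate}
\end{lemma}

Only (b) is used for the theorem. The other two statements are needed for the induction. We first derive the theorems from the lemmas. In both proofs, $A(s)$ is the least number $A\ge1$ such that $\cV_H\le A\sum_{v\in H}\cV_v$ for every piece $H$, of any cut, with $|H|\le s$. Note that $A(0)=1$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Split a piece $H$ by Lemma~\ref{lem:split} with $U=V$. Let $S$ be the set of at most $2t+2$ vertices of $H$ which enter the skeleton. The set $H\setminus S$ is a union of pieces of size at most $|H|/2$ with no edges between them. Lemma~\ref{lem:scan} with $D=S$ thus gives $A(s)\le(ke^{\Delta/k})^{O(t)}A(\lfloor s/2\rfloor)$. The result follows from \eqref{eq:mixrel} and~\eqref{eq:AT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
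If $k$ is bounded then so is $\Delta$, and Theorem~\ref{thm:general} applies. If $k\ge3n$, Jerrum's theorem applies. So we may assume that $k$ is large and $k<3n$. The hypothesis then gives $\Delta\le\beta k\ln k$ for $\beta=(1-\frac1d+\frac\varepsilon2)^{-1}$.

Let $H$ be a piece with $|H|\le s$, and let $r=\lfloor\log_5M\rfloor$. Split $H$ by Lemma~\ref{lem:split} with $U=V$, split all the resulting pieces in the same way, and continue for $r$ rounds. Let $S$ be the set of vertices of $H$ which enter the skeleton, so that $|S|\le(2t+2)M$. The final pieces partition $H\setminus S$ and have size at most $s/2^r$. Therefore
\begin{equation}\label{eq:basic}
\mathcal E:=\cV_{H\setminus S}+\sum_{v\in S}\cV_v\le A(\lfloor s/2^r\rfloor)\sum_{v\in H}\cV_v .
\end{equation}

Consider a piece $W$ which is split during this process, and let $X$ be the set of its vertices which enter the skeleton at that step. Put
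\[
D=D\bigl(G[W\cup Z_W],\,Z_W\cup X\bigr)\cap S\cap W,\qquad T=(S\cap W)\setminus D .
\]
Fix the colours outside $W$. Resample $W\setminus X$, and then resample $W\setminus T$. The law of the result depends only on the colours of $T$ after the first step. By Lemma~\ref{lem:key}(b), any two rows of this kernel are at distance at most $1/2$. Lemma~\ref{lem:doeblin}, averaged over the colours outside $W$, gives
\[
\cV_W\le32\bigl(\cV_{W\setminus X}+\cV_{W\setminus T}\bigr).
\]
We have $W\setminus T\subseteq(H\setminus S)\cup D$, $|D|\le K$ and $e^{\Delta/k}\le k^\beta$. Hence $\cV_{W\setminus T}\le k^{O(1)}\mathcal E$ by Lemma~\ref{lem:scan}. It follows that
\[
\cV_W\le32\sum_{W'}\cV_{W'}+k^{O(1)}\mathcal E,
\]
where the sum is over the at most five pieces which replace $W$. Each final piece $W$ satisfies $\cV_W\le\cV_{H\setminus S}\le\mathcal E$. By iterating, $\cV_H\le160^rk^{O(1)}\mathcal E\le k^{O(1)}\mathcal E$.

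Together with \eqref{eq:basic}, this shows that $A(s)\le k^{O(1)}A(\lfloor s/2^r\rfloor)$. Since $r=\Omega(\log k)$, we obtain $A(n)\le k^{O(1)}n^{O(1)}$. We conclude by \eqref{eq:mixrel} and \eqref{eq:AT}, using $k<3n$.
\end{proof}

\subsection{Avoiding a colour}

Lemma~\ref{lem:scan} rests on the following estimate, which remains useful when $U$ is much larger than $k$.

\begin{lemma}\label{lem:avoid}
Let $G$ have treewidth at most $t$, and let $\xi$ be a pinning of $B$, with $k\ge\max(4,2(|B|+t))$. For every $U\subseteq V\setminus B$ we have $1-h^\xi(U)\ge e^{-4|U|/k}$.
\end{lemma}
\begin{proof}
Let $\widehat G$ be a chordal spanning supergraph of $G$ of treewidth at most $t$. Condition on the set $F$ of vertices with a fresh colour, on the colours outside $F$, and on the partition of $F$ into monochromatic components of $\widehat G[F]$. Let $J$ be the graph obtained from $\widehat G[F]$ by contracting these components. The colouring of $F$ is then a uniform proper colouring of $J$ with fresh colours.

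The graph $J$ is chordal and has treewidth at most $t$. So its vertices can be ordered in such a way that the earlier neighbours of each vertex form a clique of size at most $t$. A uniform colouring is obtained by colouring the vertices in this order, each uniformly among its available colours. At each step there are at least $k-|B|-t\ge k/2$ choices. At most $|U|$ vertices of $J$ meet $U$, so they all avoid a given fresh colour with probability at least $(1-2/k)^{|U|}\ge e^{-4|U|/k}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scan}]
Assume $D\neq\emptyset$, and fix the colours outside $(H\setminus S)\cup D$. Consider the following kernel. For each $v\in D$ in turn, resample $H\setminus S$ and then $v$. At the end, resample $H\setminus S$ once more.

Given two initial colourings, choose distinct colours $c_v$, for $v\in D$, which appear on $S\cup Z_H$ in neither of them. This is possible because $k\ge|S|+|Z_H|+2|D|$. Suppose that each vertex $u\in D$ treated before $v$ has received $c_u$. Then $c_v$ is fresh for the pinning of $S\cup Z_H$. By Lemma~\ref{lem:avoid}, after $H\setminus S$ is resampled, no neighbour of $v$ has colour $c_v$ with probability at least $e^{-4\Delta/k}$. In that case $v$ receives $c_v$ with probability at least $1/k$.

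So, from either initial colouring, all the vertices $v\in D$ receive $c_v$ with probability at least $p=(e^{-4\Delta/k}/k)^{|D|}$. On this event, the law after the last step is the same in both cases. Lemma~\ref{lem:doeblin} gives the result.
\end{proof}

\subsection{The weight of a colour class}\label{sec:weight}

We prove Lemma~\ref{lem:key} by induction on the size of the instance. If $B=V$ or $B=\emptyset$, we can take $D=B$. For the rest of Section~\ref{sec:upper}, fix any other instance $(G,B)$, set $\Delta=\beta k\ln k$, and assume the lemma for all smaller instances. If a skeleton strictly contains $B$, then the lemma applies to $(G[H\cup Z_H],Z_H)$ for each of its pieces $H$. We write $h_H$ for the function $h$ of this smaller instance.

The notation $\tO(\cdot)$ hides a power of $\ln k$. All hidden constants depend only on $t,d,m,\beta$, so one lower bound on $k$ serves for the whole induction. Note that $k^{\gamma}=M^{20}$ and $k\ge M^{80}$.

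Let $X\supseteq B$ have at most $\ln^2k$ vertices. A skeleton $Y$ is \emph{adapted} to $X$ if
\begin{itemize}
\item $Y\supseteq X$ and $Y\ne B$;
\item $Y$ has at most $M^{10}$ vertices and at most $M^{10}$ pieces;
\item each piece contains at most $\Delta|X|M^{-8}=\tO(M^{-8})k$ vertices of $N(X)$.
\end{itemize}
By Corollary~\ref{cor:skeleton}, there is an adapted skeleton containing any given set of at most $M^9$ vertices. If this set has $O(1)$ vertices, we can ensure that there are at most $M^9$ vertices and pieces.

Fix such $X$ and $Y$. For a pinning $\alpha$ of $Y$, let $w(\alpha)$ be the number of proper colourings of $G-Y$ compatible with $\alpha$. Call $\alpha$ \emph{admissible} if it extends $\xi$, has no blank outside $B$, and makes no edge monochromatic, except possibly inside $B$. Under $\mu^\xi$, the law of $\sigma_Y$ is proportional to $w$ on the admissible pinnings.

Take a uniform proper colouring of $G-Y$, with no constraint from $Y$. For $C\subseteq X$, let $\rho(C)$ be the expected number of components of $G-Y$ which contain a neighbour of $C$ with colour $1$. As an average of coverage functions, $\rho$ is increasing and submodular. It also satisfies $\rho(C)\le|C|\Delta/k$. The next lemma shows that $\rho(C)$ is the cost of the colour class $C$, whatever the other colours of $Y$ are.

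\begin{lemma}\label{lem:weight}
Let $\alpha$ be a pinning of $Y$, and let $c$ be a colour with $C=\alpha^{-1}(c)\subseteq X$. If $\alpha'$ is obtained from $\alpha$ by making $C$ blank, then
\[
w(\alpha)=w(\alpha')\exp\bigl(-\rho(C)\pm\tO(M^{-7/2})\bigr).
\]
\end{lemma}
\begin{proof}
Let $U_H=N(C)\cap H$. The colour $c$ is fresh for $\alpha'$, so
\[
\frac{w(\alpha)}{w(\alpha')}=\prod_H\bigl(1-h_H^{\alpha'}(U_H)\bigr).
\]
Let $h^0_H$ correspond to the pinning in which all of $Z_H$ is blank. By (c) for the pieces and by concavity,
\[
\sum_H\bigl|h_H^{\alpha'}(U_H)-h_H^0(U_H)\bigr|\le M^{-6}(M^{10})^{1/4}\Bigl(\frac{|X|\Delta}{k}\Bigr)^{3/4}=\tO(M^{-7/2}).
\]
Under the blank pinning, the components $Q$ of $G-Y$ are independent. Hence $\prod_H(1-h_H^0(U_H))=\prod_Q(1-\rho_Q)$, where $\rho_Q$ is the contribution of $Q$ to $\rho(C)$. In each of these three products, the factors have the form $1-x$ with $x=\tO(M^{-8})$, and the sum of the numbers $x$ is $\tO(1)$, by~\eqref{eq:fresh}. Replacing $\ln(1-x)$ with $-x$ therefore causes a total error of $\tO(M^{-8})$.
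\end{proof}

The value of the threshold enters through the following inequality.

\begin{lemma}\label{lem:share}
Every $P\subseteq X$ satisfies $\sum_{v\in P}\rho(v)-\rho(P)\le(1-4\gamma)|P|\ln k+1$.
\end{lemma}
\begin{proof}
For a component $Q$ of $G-Y$, let $j_Q$ be the random number of vertices of $P$ with a neighbour of colour $1$ in $Q$. The left-hand side is the expectation of $\sum_Q\max(j_Q-1,0)$.

If $Q$ has at most $d$ neighbours in $X$, then $\max(j_Q-1,0)\le(1-\frac1d)j_Q$. These components contribute at most
\[
\Bigl(1-\frac1d\Bigr)\sum_{v\in P}\rho(v)\le\Bigl(1-\frac1d\Bigr)\beta|P|\ln k\le(1-4\gamma)|P|\ln k .
\]
Since $G$ has no $K_{d+1,m}$ minor, there are at most $m|X|^{d+1}=\tO(1)$ other components. Each lies in a piece, so it contributes at most $|X|\,|N(X)\cap Q|/k=\tO(M^{-8})$. Their total is at most $1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

We prove the three statements in order.

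\begin{proof}[Proof of (a)]
The main step is the following claim.

\begin{claim}\label{claim:block}
Let $B\subsetneq T\subseteq V$ with $|T|\le K+1$. There is a set $P_0\supseteq B$ with $|P_0|\le K$ such that $\mu^\xi(\sigma_u=\sigma_x)\le k^{-\gamma}$ for all $x\in T\cap P_0$, all $u\in T\setminus P_0$ and all $\xi$.
\end{claim}

To deduce (a), start from $D=B$. As long as there are $x\in D$, $u\notin D$ and $\xi$ with $\mu^\xi(\sigma_u=\sigma_x)>k^{-\gamma}$, add $u$ to $D$. If $D$ reaches $K+1$ vertices, apply the claim with $T=D$. Some added vertex lies outside $P_0$, and the first such vertex contradicts the claim. So the process stops with $|D|\le K$.

We prove the claim in three steps. We may assume that $x$ is not blank. None of the sets constructed below depends on $\xi$.

\medskip\noindent\emph{Step 1: confining the colours of $T$.}
For a skeleton $Y'\supsetneq B$, let $(Y')^+$ be the union of $Y'$ and of the sets $D(G[H\cup Z_H],Z_H)$ over its pieces $H$. For every $u\notin(Y')^+$ and every colour $c$,
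\begin{equation}\label{eq:oneshell}
\mu^\xi(\sigma_u=c\mid\sigma_{Y'})\le k^{-\gamma}.
\end{equation}
This follows from (a) for the piece containing $u$ if $c$ appears on its boundary, and from \eqref{eq:fresh} otherwise.

By Corollary~\ref{cor:skeleton}, choose a skeleton $Y_0\supseteq T$ with $O(1)$ vertices and pieces. Then choose a skeleton $Y_1\supseteq Y_0^+$ with $O(\ln k\ln\ln k)$ vertices and pieces, such that each piece contains at most $k/4$ vertices of $N(Y_0^+)$. Let $X=Y_1^+$, so that $|X|\le\ln^2k$.

Let $x\in T$ and $u\notin X$, and condition on $\sigma_{Y_1}$. By \eqref{eq:oneshell} for $Y_0$, the colour $c=\sigma_x$ appears on $Y_1\setminus Y_0^+$ with probability $\tO(k^{-\gamma})$. When it does, we use \eqref{eq:oneshell} for $Y_1$. When it does not, let $H$ be the piece of $Y_1$ containing $u$. The law on $H$ is obtained by making blank the boundary vertices of colour $c$, and then conditioning at most $k/4$ vertices to avoid $c$. By \eqref{eq:fresh} this condition has probability at least $1/2$, so $\sigma_u=c$ with probability at most $4/k$. Altogether, $\mu^\xi(\sigma_u=\sigma_x)=\tO(k^{-2\gamma})$.

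Now let $Y$ be adapted to $X$. For every $x\in T$, a union bound gives
\begin{equation}\label{eq:confine}
\mu^\xi\bigl(\sigma_x\in\sigma(Y\setminus X)\bigr)\le M^{10}\,\tO(k^{-2\gamma})\le\tfrac12k^{-\gamma}.
\end{equation}

\medskip\noindent\emph{Step 2: an optimal partition.}
Let $\theta=(1-2\gamma)\ln k$. Among the partitions of $X$ in which $B$ lies in a single part $P_0$, choose one minimising $\sum_P(\rho(P)-\theta)$.

All its parts have at most $K$ vertices. Indeed, splitting a part $P\ne P_0$ into singletons does not decrease the sum, so by Lemma~\ref{lem:share},
\[
\theta(|P|-1)\le\sum_{v\in P}\rho(v)-\rho(P)\le(1-4\gamma)|P|\ln k+1 .
\]
This gives $|P|\le1/\gamma$. Likewise, splitting $P_0$ into $B$ and the singletons of $P'=P_0\setminus B$ shows that
\[
\theta|P'|\le\rho(B)+\sum_{v\in P'}\rho(v)-\rho(P')\le b\beta\ln k+(1-4\gamma)|P'|\ln k+1 .
\]
This gives $|P'|\le(b\beta+1)/\gamma$.

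Let $C\subseteq X$ meet $P_0$ and exactly $j\ge1$ other parts $P_1,\dots,P_j$, and write $C_i=C\cap P_i$. For $0\le i\le j$, submodularity gives
\[
\rho(C\cup P_0\cup\dots\cup P_{i-1})+\rho(P_i)\ge\rho(C\cup P_0\cup\dots\cup P_i)+\rho(C_i).
\]
We add these inequalities, and use that merging $P_0,\dots,P_j$ does not improve the partition. This yields
\begin{equation}\label{eq:uncross}
\sum_{i=0}^j\rho(C_i)-\rho(C)\le\sum_{i=0}^j\rho(P_i)-\rho(P_0\cup\dots\cup P_j)\le j\theta .
\end{equation}

\medskip\noindent\emph{Step 3: colour classes rarely leave $P_0$.}
Let $C$ be as above, and let $\alpha$ be an admissible pinning of $Y$ having $C$ as a colour class. Recolour $C_1,\dots,C_j$ with distinct colours not used by $\alpha$. There are at least $(k/2)^j$ ways to do so. Each result $\alpha^*$ is admissible, since $B\subseteq P_0$. It also determines $\alpha$ once $C$ is known, since the colour of $C_0$ is unchanged.

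Making $C$ blank in $\alpha$, or $C_0,\dots,C_j$ blank in $\alpha^*$, leads to the same pinning. By $j+2$ applications of Lemma~\ref{lem:weight} and by \eqref{eq:uncross}, we get $w(\alpha^*)\ge2^{-j}e^{-j\theta}w(\alpha)$. Hence the probability that $C$ is a colour class of $\sigma_Y$ is at most
\[
(4e^{\theta}/k)^j=(4k^{-2\gamma})^j .
\]
For each $j$ there are at most $2^K(2^K|X|)^j$ such sets $C$. So the probability that one of them, for some $j\ge1$, is a colour class is $\tO(k^{-2\gamma})\le\frac12k^{-\gamma}$.

Finally, suppose that $\sigma_u=\sigma_x$ with $x\in T\cap P_0$ and $u\in T\setminus P_0$. Either this colour appears on $Y\setminus X$, or its class in $Y$ is one of these sets $C$. With \eqref{eq:confine}, this proves the claim.
\end{proof}

\begin{proof}[Proof of (b)]
Assume $T\ne\emptyset$. Let $Y\supseteq T$ be adapted to $X=D$. Let $\mathcal A$ be the event that no colour appears both on $D$ and on $Y\setminus D$. By (a),
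\begin{equation}\label{eq:A}
\mu^\xi(\mathcal A)\ge1-KM^{10}k^{-\gamma}=1-KM^{-10}.
\end{equation}
The admissible pinnings in $\mathcal A$ are the pairs $(\alpha_1,\alpha_2)$ such that $\alpha_1$ is admissible on $D$, $\alpha_2$ is a proper colouring of $G[Y\setminus D]$, and the two have no colour in common. For such a pair, at most $K$ applications of Lemma~\ref{lem:weight} give
\[
w(\alpha_1,\alpha_2)=w(0,\alpha_2)\,\lambda(\alpha_1)\bigl(1\pm\tO(M^{-7/2})\bigr).
\]
Here $(0,\alpha_2)$ is blank on $D$, and $\lambda(\alpha_1)$ is the product of $e^{-\rho(C)}$ over the colour classes $C$ of $\alpha_1$.

Let $\Lambda$ be the sum of $\lambda(\alpha_1)$ over all admissible $\alpha_1$. The weight $\lambda$ is invariant under permutations of the fresh colours. So if $\alpha_2$ uses only fresh colours, the sum over those $\alpha_1$ which share no colour with $\alpha_2$ is $\Lambda(1-O(M^{10}/k))$. If $\alpha_2$ uses a colour of $\xi$, there is no such $\alpha_1$.

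Let $\nu$ be the law on $Y\setminus D$ of a uniform proper colouring of $G-D$. It is proportional to $w(0,\alpha_2)$. We have shown that, given $\mathcal A$, the law of $\sigma_{Y\setminus D}$ agrees up to a factor $1\pm\tO(M^{-7/2})$ with $\nu$ conditioned to use only fresh colours. This last condition has $\nu$-probability at least $1-bM^{10}/k$. By \eqref{eq:A}, the law of $\sigma_{Y\setminus D}$ is thus at distance $\tO(M^{-7/2})$ from $\nu$. Since $\nu$ does not depend on $\xi$, (b) follows.
\end{proof}

\begin{proof}[Proof of (c)]
Let $y=|U|/k$. If $y\le M^{-25}$, then both probabilities are at most $2y\le M^{-6}y^{3/4}$ by \eqref{eq:fresh}. Assume now that $y>M^{-25}$. Let $Y$ be adapted to $D$, with at most $M^9$ vertices and pieces. For a pinning $\alpha$ of $Y$, put
\[
\Phi(\alpha)=1-\prod_H\bigl(1-h_H^\alpha(U\cap H)\bigr).
\]
Given $\sigma_Y=\alpha$, this is the probability that a given colour not used by $\alpha$ appears on $U$. A colour which is fresh for $\xi$ appears on $Y$ with probability at most $2M^9/k$. So $h^\xi(U)$ is within $2M^9/k$ of the expectation of $\Phi(\sigma_Y)$ under $\mu^\xi$, and similarly for $\xi'$.

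By (b) and \eqref{eq:A}, we can couple the two laws on $Y$ as a pair $(\alpha,\alpha')$ which is \emph{good} with probability at least $1-2M^{-3}$. Good means that $\alpha$ and $\alpha'$ agree on $Y\setminus D$ and both satisfy $\mathcal A$. For every pair,
\[
|\Phi(\alpha)-\Phi(\alpha')|\le\sum_H\bigl|h_H^\alpha(U\cap H)-h_H^{\alpha'}(U\cap H)\bigr| .
\]
By (c) for the pieces and by concavity, this sum is always at most $M^{-6}M^{9/4}y^{3/4}$.

For a good pair we can do better. The two laws on a piece $H$ come from a common law, in which $D$ is blank, by conditioning the vertices of $N(D)\cap H$ to avoid some of at most $K$ fresh colours. By \eqref{eq:fresh}, these conditions have probability $1-\tO(M^{-8})$. So the two laws are at distance $\tO(M^{-8})$. Let $\Gamma$ be the set of colours used by neither $\alpha$ nor $\alpha'$, so that $|\Gamma|\ge k/2$. By symmetry, $h_H^\alpha(U\cap H)$ and $h_H^{\alpha'}(U\cap H)$ are the expectations under the two laws of $|\Gamma\cap\sigma(U\cap H)|/|\Gamma|$. This variable lies between $0$ and $2|U\cap H|/k$. Hence the sum is $\tO(M^{-8})y$ for a good pair.

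Combining the two cases, we obtain
\[
|h^\xi(U)-h^{\xi'}(U)|\le\tO(M^{-8})\,y+2M^{-27/4}y^{3/4}+4M^9/k .
\]
Since $M^{-25}<y\le1$ and $k\ge M^{80}$, this is at most $M^{-6}y^{3/4}$. This completes the induction.
\end{proof}

\section{Slow mixing below the threshold}\label{sec:lower}

We now show that the constant in Theorem~\ref{thm:main} cannot be lowered.

\begin{theorem}\label{thm:lower}
For all $d\ge2$ and $\varepsilon>0$ there are constants $m$, $\Delta_0$ and $c>0$ such that the following holds. If $\Delta\ge\Delta_0$ and
\[
d<k\le\Bigl(1-\frac1d-\varepsilon\Bigr)\frac\Delta{\ln\Delta},
\]
then there are arbitrarily large graphs in $\cG(\max(2,2d-3),d,m)$, of maximum degree at most $\Delta$, on which the mixing time is at least $n^{c\Delta/k}$.
\end{theorem}

In this range $\Delta/k\ge\ln\Delta\ge\ln k$. So the exponent is unbounded, and it has the same order as in Theorem~\ref{thm:general} whenever that theorem applies. Taking $d=\lfloor(t+3)/2\rfloor$ gives $c_t\ge1-1/\lfloor(t+3)/2\rfloor$ for $t\ge2$. With Theorem~\ref{thm:main}, this proves~\eqref{eq:ct}. The statements of the introduction on planar and outerplanar graphs also follow. These graphs exclude $K_{3,3}$ and $K_{2,3}$ respectively, outerplanar graphs have treewidth at most $2$, and graphs of treewidth $2$ are planar.

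In this section, hidden constants depend only on $d$ and $\varepsilon$.

\subsection{The construction}

Fix $\eta\in(0,1)$ with $(1-\eta)^3(1-\frac1d)\ge1-\frac1d-\varepsilon$, and set
\[
r=d-1,\qquad\omega=\frac{1-\eta}d,\qquad F=\lceil1/\eta\rceil,\qquad L=r+3rF .
\]
A \emph{gadget} is a connected weighted hypergraph on $g=L+3r$ vertices, called \emph{hubs}, ordered as $y_1,\dots,y_L,z_1,\dots,z_{3r}$. The hubs $y_1,\dots,y_r$ are its \emph{inputs}. The hubs $z_l$ are its \emph{outputs}, and they form three groups of $r$ consecutive hubs. The hyperedges are the following.
\begin{itemize}
\item For $1\le i<L$, the set $\{y_i\}\cup\{y_j:\max(i,r)<j\le\min(i+r,L)\}$, with weight $\omega$.
\item For each output $z_l$ and each $j$ in the interval $I_l=(r+(l-1)F,\ r+lF]$, the pair $\{y_j,z_l\}$, with weight $r\omega/F\le\eta$.
\end{itemize}

Place a gadget at each node of the complete ternary tree of height $\ell$. Identify the inputs of the three children of a gadget with its three groups of outputs. If $r\ge2$, add to the root gadget the hyperedge $\{y_1,\dots,y_r\}$ with weight $r\omega$. Finally, replace each hyperedge $e$ of weight $\omega_e$ with $n_e=\lfloor\omega_e\Delta\rfloor$ new vertices, each adjacent to the hubs of $e$. This defines the graph $G$, in which the hubs are independent.

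Each hyperedge has at most $d$ hubs, and each hub lies in hyperedges of total weight at most $(r+1)\omega+\eta=1$. So $G$ has maximum degree at most $\Delta$. Every hub, except the hub $y_1$ of the root, has a \emph{home}: this is the gadget in which it is not an input, or the root gadget for the inputs of the root. The construction ensures the following property.
\begin{equation}\label{eq:load}
\parbox{0.8\textwidth}{In the home of a hub, the hyperedges which contain it, but not as their first element, have total weight $r\omega$.}
\end{equation}

\begin{lemma}
The graph $G$ belongs to $\cG(\max(2,2d-3),d,g)$.
\end{lemma}
\begin{proof}
For each gadget, start from the path of bags $\{y_{j-r},\dots,y_j\}$, for $r<j\le L$. For each group of outputs, let $j_0$ be the last index in the interval of its $\lceil r/2\rceil$-th member. Just after the bag of index $j_0$, insert a bag consisting of $y_{j_0-r+1},\dots,y_{j_0}$ and the whole group. Add each output $z_l$ to the bags with index in $I_l$, and to all the bags between these and the inserted bag of its group. The inserted bags have size $2r$, and the others have size at most $r+1+\lceil r/2\rceil$.

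Join the first bag of each child to the corresponding inserted bag of its parent. Every hyperedge lies in a bag, so each vertex which is not a hub can be given a pendant bag of size at most $r+2$. All the bags have size at most $\max(3,2r)$, which gives the bound on the treewidth.

Now join any two hubs of a common gadget by an edge. The resulting graph is obtained by gluing cliques of size at most $g$ along cliques of size at most $d$. A $(d+1)$-connected minor of such a graph is a minor of one of these cliques. The graph $K_{d+1,g}$ is $(d+1)$-connected and has more than $g$ vertices, so it is not a minor of $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

In a uniform colouring of $G$, the colouring $\varphi$ of the hubs has probability proportional to the weight
\begin{equation}\label{eq:hubweight}
\prod_e\Bigl(\frac{k-|\varphi(e)|}{k-1}\Bigr)^{n_e}\le\exp\Bigl(-\frac1k\sum_en_e\bigl(|\varphi(e)|-1\bigr)\Bigr).
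\end{equation}
Call a gadget \emph{bad} if its hubs do not all have the same colour.

\begin{lemma}\label{lem:peierls}
There is $p=e^{-\Omega(\Delta/k)}$ such that, for every set $\mathcal S$ of gadgets, the probability that all of them are bad is at most $p^{|\mathcal S|}$.
\end{lemma}
\begin{proof}
A \emph{contour} is a connected component of the set of bad gadgets in the ternary tree. For a connected set $\Gamma$ of gadgets, consider the colourings of its hubs such that
\begin{itemize}
\item every gadget of $\Gamma$ is bad;
\item every group of $r$ hubs shared with a gadget outside $\Gamma$ is monochromatic;
\item the first input of the top gadget of $\Gamma$ has colour $1$.
\end{itemize}
Let $\Xi(\Gamma)$ be their total weight, where only the hyperedges of $\Gamma$ are counted in \eqref{eq:hubweight}. Colour the tree from the root downwards and use the symmetry between colours. This shows that the colourings whose contours are exactly $\Gamma_1,\dots,\Gamma_i$ have total weight $k\,\Xi(\Gamma_1)\cdots\Xi(\Gamma_i)$, for any disjoint and pairwise non-adjacent connected sets. Such families are closed under taking subfamilies. So the probability that $\Gamma_1,\dots,\Gamma_i$ are among the contours is at most $\Xi(\Gamma_1)\cdots\Xi(\Gamma_i)$.

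We now bound $\Xi(\Gamma)$. Only the hubs whose home is in $\Gamma$ remain to be coloured. Call such a hub \emph{new} if its colour differs from those of all the earlier hubs of its home. There are at most $2^{g|\Gamma|}$ choices for the set of new hubs. If this set has $j$ elements, there are at most $g^{g|\Gamma|}k^j$ colourings.

Let $\mathcal H=\sum_en_e(|\varphi(e)|-1)$, summed over the hyperedges of $\Gamma$. Each new hub of $e$, other than the first element of $e$, adds one colour to $\varphi(e)$. So by \eqref{eq:load}, for large $\Delta$,
\[
\mathcal H\ge j(1-\eta)r\omega\Delta=j(1-\eta)^2\Bigl(1-\frac1d\Bigr)\Delta .
\]
By the choice of $\eta$, it follows that $(1-\eta)\mathcal H/k\ge j\ln k$. Also $\eta\mathcal H=\Omega(|\Gamma|\Delta)$, because every bad gadget has a hyperedge which is not monochromatic. By \eqref{eq:hubweight},
\[
\Xi(\Gamma)\le(2g)^{g|\Gamma|}e^{-\Omega(|\Gamma|\Delta/k)}\le\zeta^{2|\Gamma|}
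\]
for some $\zeta=e^{-\Omega(\Delta/k)}$, since $\Delta/k\ge\ln\Delta$ is large.

If all the gadgets of $\mathcal S$ are bad, then the contours meeting $\mathcal S$ have total size at least $|\mathcal S|$. A gadget lies in at most $(4e)^i$ connected sets of size $i$. So the probability is at most
\[
\zeta^{|\mathcal S|}\prod_{x\in\mathcal S}\Bigl(1+\sum_{\Gamma\ni x}\zeta^{|\Gamma|}\Bigr)\le(2\zeta)^{|\mathcal S|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $p\le1/24$. For a gadget $x$, let $s_x=1$ if its first input has a colour at most $k/2$, and $s_x=0$ otherwise. Let $f_x=s_x$ if $x$ is a leaf. Otherwise, let $f_x$ be the majority of the values of $f$ at the three children of $x$. Our test function $f$ is the value at the root.

Call $x$ \emph{wrong} if $f_x\ne s_x$. If $x$ is not bad, then its children have the same value of $s$ as $x$. So a wrong gadget is not a leaf, and it is either bad or has two wrong children. We define \emph{witnesses} recursively. A leaf has none. The witnesses of any other gadget $x$ are $\{x\}$ and the unions of two witnesses of distinct children of $x$. A wrong gadget has a witness consisting of bad gadgets. By induction, the sum of $p^{|\mathcal S|}$ over the witnesses $\mathcal S$ of $x$ is at most $p+3(2p)^2\le2p$.

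By Lemma~\ref{lem:peierls}, the root is wrong with probability at most $2p$. The value of $s$ at the root is $1$ with probability between $1/3$ and $1/2$. Hence $\Var f\ge1/8$.

A step of the dynamics can change $f$ only by recolouring the first input of a leaf. Moreover, for each of the $\ell$ ancestors $x$ of this leaf, the two children of $x$ off the path to the leaf must have different values of $f$. Then $x$ is bad, or one of these two children is wrong. The sets of gadgets which witness this for different ancestors are disjoint. By Lemma~\ref{lem:peierls}, the event has probability at most $(p+2\cdot2p)^\ell$ for each leaf. The Dirichlet form of $f$ is therefore at most $(5p)^\ell$, and
\[
\taurel\ge\tfrac18(5p)^{-\ell}=e^{\Omega(\ell\Delta/k)} .
\]
Finally, $n=O(\Delta3^\ell)\le4^\ell$ for all large $\ell$. The theorem follows from~\eqref{eq:mixrel}.
\end{proof}

\section{Conclusion}

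On graphs of bounded treewidth which exclude a minor $K_{d+1,m}$, the Glauber dynamics mixes in polynomial time with $(1-\frac1d+\varepsilon)\Delta/\ln\Delta$ colours, and no smaller constant works for all such classes. In terms of the treewidth alone, this settles the threshold for $t\le3$ and shows that $c_t=1-\Theta(1/t)$.

The first open case is $\frac23\le c_4\le\frac34$. The gap comes from branching. A chain of hyperedges of size $t$ has treewidth $t$, but our construction needs extra width where a chain splits. We do not know how much of this loss is necessary.

Our proof relies on the symmetry between colours, so it does not cover list colourings. We have also made no attempt to optimise the condition $k\ge12(t+1)$. Finally, Theorem~\ref{thm:lower} shows that the constant for planar graphs is at least $\frac12$. It would be interesting to know whether $(\frac12+\varepsilon)\Delta/\ln\Delta$ colours suffice for all planar graphs of large degree, without a bound on the treewidth.

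\end{document}
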